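\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Kp}{K^{\mathrm{pf}}}
\newcommand{\hh}{\hat{h}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title[Lehmer's conjecture and Drinfeld modules]{Lehmer's conjecture, normal extensions and\\ Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G09, 11G50, 37P30}
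\keywords{Drinfeld module; Canonical height; Lehmer's conjecture; Normal extension; Green function.}

\begin{abstract}
Let $\phi$ be a Drinfeld module over a finitely generated field $K$. The analogue of Lehmer's conjecture for $\phi$ predicts that a non-torsion point of degree $d$ over $K$ has canonical height at least $c/d$. We prove this for all points which generate a normal extension of $K$, with no restriction on the rank, the characteristic, the endomorphisms or the reduction of $\phi$. In generic characteristic we obtain the stronger bound $c\ln(2D)/D$ for every non-torsion point lying in a normal extension of separable degree $D$. The proof compares an upper bound for the number of points of small height with a supply of such points built from the conjugates of a point of minimal height.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A=\F_q[T]$, and put $|a|=q^{\deg a}$ for $a\in A$. Let $K$ be an infinite, finitely generated extension of $\F_q$, with algebraic closure $\Kb$. The basic example is a finite extension of $\F_q(T)$. We write $[L:K]_s$ and $[L:K]_i$ for the separable and inseparable degrees of an algebraic extension, and $|X|$ for the cardinality of a finite set $X$.

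A \textit{Drinfeld module} $\phi$ of rank $r\geq 1$ over $K$ is given by a polynomial
$$
\phi_T(X)=\theta X+g_1X^q+\cdots+g_rX^{q^r}\in K[X],\qquad g_r\neq 0.
$$
It makes every extension of $K$ into an $A$-module, on which $a\in A$ acts by an $\F_q$-linear polynomial $\phi_a$ of degree $|a|^r$. The \textit{characteristic} of $\phi$ is \textit{generic} if $\theta$ is transcendental over $\F_q$, and \textit{finite} otherwise. Let $h$ be the Weil height on $\Kb$; see $\S$\ref{ssH}. The \textit{canonical height}, introduced by Denis \cite{Denis}, is
$$
\hh_\phi(x)=\lim_{n\to\infty}q^{-rn}h(\phi_{T^n}(x)).
$$
It vanishes exactly on the torsion points. The following analogue of Lehmer's conjecture was proposed in \cite{Denis} for finite extensions of $\F_q(T)$, and was studied over general finitely generated fields by Ghioca \cite{Ghioca1}, \cite{Ghioca2}.

\begin{conj}\label{conjL}
There is $c>0$, depending only on $\phi$ and $K$, such that every non-torsion $x\in\Kb$ satisfies $\hh_\phi(x)\geq c/[K(x):K]$.
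\end{conj}

For separable points of the Carlitz module, Denis proved this up to a power of the logarithm of the degree, following Dobrowolski's method. Demangos \cite{Demangos} obtained bounds of similar shape for modules with many supersingular primes. Such arguments need endomorphisms which reduce to a power of Frobenius, and a general Drinfeld module does not provide them. Without assumptions of this kind, Ghioca proved lower bounds for local heights, and Bosser and Galateau \cite{BG} proved a lower bound for $\hh_\phi$ which is polynomial in the inverse of the degree. For points in abelian extensions of $K$, David and Pacheco \cite{DP} found a lower bound independent of the degree.

Over number fields, a basic case in which Lehmer's inequality is known is that of points generating a Galois extension. This is a theorem of Amoroso and David \cite{AD} for the multiplicative group, later strengthened by Amoroso and Masser \cite{AM}, and of Galateau and Mah\'e \cite{GM} for elliptic curves. To our knowledge the corresponding case of Conjecture \ref{conjL} has remained open. Our main result settles it for all Drinfeld modules.

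\begin{thm}\label{thmMain1}
Let $\phi$ be a Drinfeld module over $K$. There is $c>0$, depending only on $\phi$ and $K$, such that for every finite normal extension $L/K$ and every non-torsion $x\in L$ we have
$$
\hh_\phi(x)\geq \frac{c}{[L:K]}.
$$
In particular, Conjecture \ref{conjL} holds for all $x$ such that $K(x)/K$ is normal.
\end{thm}

In generic characteristic we prove more than the conjecture predicts. The inseparable degree plays no role, and there is an additional logarithm in the numerator.

\begin{thm}\label{thmMain2}
Assume $\phi$ has generic characteristic. There is $c>0$, depending only on $\phi$ and $K$, such that for every finite normal extension $L/K$ of separable degree $D$ and every non-torsion $x\in L$ we have
$$
\hh_\phi(x)\geq c\,\frac{\ln (2D)}{D}.
$$
\end{thm}

Nothing is lost by working with $A=\F_q[T]$. A Drinfeld module over any other coefficient ring can be restricted to a polynomial subring. This does not change its torsion points, its canonical height, or the type of its characteristic, so both theorems hold for arbitrary coefficient rings.

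\begin{rem}
Theorem \ref{thmMain2} is false in finite characteristic. Let $K=\F_q(t)$ and $\phi_T=tX^{q^2}+X^{q^3}$. Fix a non-torsion $y\in K$, and let $\phi_{T^n}(x)=y$. Then $\hh_\phi(x)=q^{-3n}\hh_\phi(y)$. The roots of $\phi_{T^n}$ form a module isomorphic to $A/T^n$, so the normal closure of $K(x)$ has separable degree at most $q^{2n}$.
\end{rem}

\begin{rem}
We do not prove Conjecture \ref{conjL} for arbitrary points. For a general point of degree $d$ the method gives only a bound of order $d^{-r-1}(\ln 2d)^{-r}$; see Corollary \ref{corPoly}.
\end{rem}

\vspace{0.1in}

The proofs have two parts. In Section \ref{secSmall} we bound the number of points of small height in an arbitrary extension of separable degree $D$ (Theorems \ref{thmCount1} and \ref{thmCount2}). These are analogues of the counting theorems of Masser \cite{Masser} for elliptic curves and of Baker \cite{Baker} for rational maps over number fields. We follow the method of Hindry and Silverman \cite{HS}, Baker, and Benedetto \cite{Benedetto}: many of the points are close together at one place, while an energy inequality limits how far apart they can be at all the others. We need two refinements. The first bound must be uniform in an isogeny class, and the second must reach heights of order $\ln D/D$.

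In Section \ref{secNormal} we use normality. The plan of deriving the Galois case from a counting theorem and information on the Galois action on torsion points is due to Galateau and Mah\'e. In characteristic $p$ one cannot expect sums of conjugates to be numerous, since the conjugates of a point can fill out a coset of an additive group. We therefore pass to a point of minimal positive height in $L$. If its conjugates lie in $m$ classes modulo torsion, then they can be used as digits in base $T^2$, and this produces $m^n$ small points for each fixed $n$. When $m$ is large the counting theorems finish the proof. When $m$ is small we construct a non-torsion point of small degree, by means of either an isogeny or a homothety in the image of Galois.

\section{Preliminaries}

\subsection{Heights}\label{ssH}
Fix a normal projective variety over $\F_q$ with function field $K$, together with an ample line bundle on it. These choices are regarded as part of the datum $K$. A \textit{place} of $K$ is a prime divisor $v$ of this variety. Its degree with respect to the line bundle is a positive integer $\deg v$. We put $|x|_v=\exp(-\deg v\cdot\ord_v(x))$ for $x\in K^\times$, and fix an extension of $|\cdot|_v$ to $\Kb$.

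Let $L\subset \Kb$ be an extension of $K$ of finite separable degree $D$, and let $\Sigma_L$ be the set of its $D$ embeddings into $\Kb$ over $K$. For $x\in L^\times$ some power of $\prod_\sigma \sigma x$ lies in $K$, so we have the product formula
\begin{equation}\label{eqPF}
\sum_v\sum_{\sigma\in\Sigma_L}\ln|\sigma x|_v=0.
\end{equation}
The Weil height of $x\in L$ is
$$
h(x)=\frac1D\sum_v\sum_{\sigma\in\Sigma_L}\ln^+|\sigma x|_v,
$$
where $\ln^+t=\ln\max(t,1)$. It does not depend on $L$. We recall its standard properties. It vanishes exactly on $\overline{\F}_q$. Only finitely many points have bounded height and bounded degree over $K$ (the Northcott property). If $P\in\Kb[X]$ is non-constant, then $h\circ P-(\deg P)h$ is bounded. Finally, $[K(x):K]h(x)$ is an integer, so
\begin{equation}\label{eqLiouville}
h(x)=0\quad\text{or}\quad h(x)\geq 1/[K(x):K].
\end{equation}

For a finite extension $K_1/K$ we use the normalization of our variety in $K_1$ and the pull-back of the line bundle. Replacing $K$ by $K_1$ then multiplies $h$ by $[K_1:K]$.

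\subsection{Green functions and canonical heights}\label{ssG}
Put $Q=q^r$. Let $\Kp$ be the perfect closure of $K$ in $\Kb$, that is, the fixed field of $\Aut(\Kb/K)$. We call a Drinfeld module $\psi$ \textit{monic} if $\psi_T$ is a monic polynomial.

Let $\psi$ be a monic Drinfeld module of rank $r$ over $\Kp$. Write $f=\psi_T$ and $\theta=f'(0)$, and let $f^k$ be the $k$-th iterate of $f$. For a place $v$ define
$$
R_v=\max\Big(1,\max_{f(\zeta)=0}|\zeta|_v\Big),\qquad G_v(z)=\lim_{n\to\infty}Q^{-n}\ln^+|f^n(z)|_v .
$$
We say that $v$ is \textit{bad} for $\psi$ if $R_v>1$. This happens exactly when some coefficient of $f$ has $|\cdot|_v>1$, so there are finitely many bad places. Put
$$
H(\psi)=\sum_v\ln R_v.
$$
Every coefficient $g$ of $f$ satisfies $|g|_v\leq R_v^{Q-1}$, whence
\begin{equation}\label{eqCoeff}
h(g)\leq Q\,H(\psi).
\end{equation}
In generic characteristic $h(\theta)>0$, so $H(\psi)>0$.

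If $|z|_v>R_v$, then $|f(z)|_v=|z|_v^Q$ and $G_v(z)=\ln|z|_v$. If $|z|_v\leq R_v$, then $|f^n(z)|_v\leq R_v^{Q^n}$ and $0\leq G_v(z)\leq \ln R_v$. Applying this to $f^k(z)$ gives
\begin{equation}\label{eqGreen}
\max\big(G_v(z),\,Q^{-k}\ln R_v\big)=Q^{-k}\ln\max\big(|f^k(z)|_v,\,R_v\big)\qquad(k\geq 0).
\end{equation}
Since $f$ is additive, $G_v(z+z')\leq \max(G_v(z),G_v(z'))$. Since $\Aut(\Kb/K)$ fixes the coefficients of $f$, for $x\in L$ we have
\begin{equation}\label{eqLocal}
\hh_\psi(x)=\frac1D\sum_v\sum_{\sigma\in\Sigma_L}G_v(\sigma x).
\end{equation}
Thus $\hh_\psi$ is invariant under $\Aut(\Kb/K)$, and
$$
|\hh_\psi-h|\leq H(\psi),\qquad \hh_\psi(x+y)\leq\hh_\psi(x)+\hh_\psi(y).
$$
As $\psi_a$ commutes with $f$, we also have $\hh_\psi(\psi_a(x))=|a|^r\hh_\psi(x)$. By the Northcott property, $\hh_\psi(x)=0$ if and only if $x$ is torsion. Translation by a torsion point does not change $\hh_\psi$.

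\subsection{Isogenies}

\begin{lem}\label{lemIsog}
Let $\phi$ be a monic Drinfeld module of rank $r$ over $K$. Let $\cT\subset\Kb$ be a finite $A$-submodule stable under $\Aut(\Kb/K)$, and put $\lambda(X)=\prod_{t\in\cT}(X-t)$. There is a monic Drinfeld module $\psi$ of rank $r$ over $K(\cT)\cap\Kp$ with $\psi_T\circ\lambda=\lambda\circ\phi_T$. Moreover:
\begin{enumerate}
\item[(i)] $\psi_T'(0)=\phi_T'(0)$;
\item[(ii)] every bad place for $\psi$ is bad for $\phi$;
\item[(iii)] $\hh_\psi(\lambda(x))=|\cT|\,\hh_\phi(x)$ for all $x\in\Kb$.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $\lambda$ is $\F_q$-linear and separable, with coefficients in $K(\cT)\cap\Kp$. Division with remainder for $\F_q$-linear polynomials over this field gives $\lambda\circ\phi_T=\psi_T\circ\lambda+P$ with $\deg P<|\cT|$. Since $P$ vanishes on $\cT$, it is zero. Comparing leading terms shows that $\psi_T$ is monic of degree $Q$, and comparing linear terms gives (i).

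Suppose $v$ is not bad for $\phi$. Then every torsion point $z$ of $\phi$ has $|z|_v\leq1$, as otherwise its orbit under $\phi_T$ would be unbounded. A root of $\psi_T$ has the form $\lambda(z)$ with $\phi_T(z)\in\cT$. Such a $z$ is torsion, so $|\lambda(z)|_v\leq 1$. This proves (ii). Part (iii) holds because $h\circ\lambda-|\cT|h$ is bounded.
\end{proof}

\subsection{Homotheties}
Let $\hat A$ be the profinite completion of $A$. The one deep result which we use is the following theorem of Pink and R\"utsche.

\begin{thm}\label{thmPR}
Let $\phi$ be a Drinfeld module of rank $r$ and generic characteristic over a finitely generated field $K$, all of whose endomorphisms are defined over $K$. Then the image of the absolute Galois group of $K$, acting on the torsion of $\phi$, is open in the centralizer of $\mathrm{End}(\phi)$ in $\GL_r(\hat A)$.
\end{thm}
\begin{proof}
See Theorems 0.1 and 0.2 in \cite{PR}.
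\end{proof}

\begin{cor}\label{corHom}
Let $\phi$ be a Drinfeld module of generic characteristic over $K$. There is a non-constant $\fc\in A$ with the following property. If $\fn\in A$ is non-zero, and $b\in A$ is coprime to $\fn$ and congruent to $1$ modulo $\fc$, then some element of $\Aut(\Kb/K)$ acts on the roots of $\phi_\fn$ as $\phi_b$.
\end{cor}
\begin{proof}
All endomorphisms of $\phi$ are defined over a finite extension of $K$. Hence, by Theorem \ref{thmPR}, there is $\fc$ such that the image of Galois contains every scalar $u\in\hat A^\times$ with $u\equiv1$ modulo $\fc$. Take $u$ equal to $b$ at the primes dividing $\fn$, and to $1$ at the other primes.
\end{proof}

\section{Points of small height}\label{secSmall}

In this section $\psi$ is a monic Drinfeld module of rank $r$ over $\Kp$, and we keep the notation of $\S$\ref{ssG}. In $\S$\ref{ssD} and $\S$\ref{ssE} the place $v$ is fixed and is omitted from the notation.

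\subsection{Sublevel sets of the Green function}\label{ssD}
For $k\geq 1$, let $Z_k$ be the family of the $Q^k$ roots of $f^k$, counted with multiplicity. The roots form an additive group, and all have the same multiplicity. For $\rho\geq 0$ put
$$
\nu_k(\rho)=\prod_{\zeta\in Z_k}\max(|\zeta|,\rho).
$$
Because $0\in Z_k$, this is an increasing homeomorphism of $[0,\infty)$. Define $\rho_k>0$ by $\nu_k(\rho_k)=R$.

\begin{lem}\label{lemDiscs}
For every $z\in\Kb$,
$$
Q^{-k}\sum_{\zeta\in Z_k}\ln\max(|z-\zeta|,\rho_k)=\max\big(G(z),\,Q^{-k}\ln R\big).
$$
The set where $G\leq Q^{-k}\ln R$ is a union of at most $Q^k$ closed discs of radius $\rho_k$.
\end{lem}
\begin{proof}
Let $\delta$ be the distance from $z$ to $Z_k$. Both sides are invariant under translation by $Z_k$, so we may assume $|z|=\delta$. Then $|z-\zeta|=\max(|\zeta|,\delta)$ for all $\zeta\in Z_k$. Therefore $|f^k(z)|=\nu_k(\delta)$ and
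$$
\prod_{\zeta\in Z_k}\max(|z-\zeta|,\rho_k)=\nu_k(\max(\delta,\rho_k))=\max(|f^k(z)|,R).
$$
The formula now follows from \eqref{eqGreen}. By \eqref{eqGreen} again, $G(z)\leq Q^{-k}\ln R$ is equivalent to $|f^k(z)|\leq R$, hence to $\delta\leq\rho_k$.
\end{proof}

\begin{lem}\label{lemRadii}
For $k\geq 1$ we have:
\begin{enumerate}
\item[(i)] $R^{-(Q-1)k}\leq\rho_k\leq1$;
\item[(ii)] $\rho_k\leq R^{-1}$ if $k\geq 2$;
\item[(iii)] $\rho_k\geq R^{-Q}$ if $|\theta|\leq1$;
\item[(iv)] $\rho_k\leq R|\theta|^{-k}$ if $|\theta|>1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $f=\sum c_jX^j$ and $\nu=\nu_1$. Outside a finite set of values of $|z|$ we have $|f^k(z)|=\nu_k(|z|)$ and $|f(z)|=\max_j|c_j||z|^j$. The value group of $\Kb$ is dense, so by continuity $\nu_k$ is the $k$-th iterate of $\nu$, and $\nu(\rho)=\max_j|c_j|\rho^j$.

If $R=1$, then $\nu(1)=1$, $\rho_k=1$ and $|\theta|\leq 1$, and there is nothing more to prove. Assume $R>1$. The roots of $f$ with $|\zeta|<R$ form a proper subgroup, so at least $Q/2$ members of $Z_1$ have absolute value $R$. Hence
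$$
(R\rho)^{Q/2}\leq \nu(\rho)\leq R^{Q-1}\rho\qquad(0\leq \rho\leq R).
$$
The first inequality gives $\nu(R^{-1})\geq1$, $\nu(1)\geq R$ and $\nu(R)\geq R$. This proves (ii) and the upper bound in (i). The second inequality gives $\nu_k(R^{-(Q-1)k})\leq 1$, which proves the lower bound in (i).

We have $c_1=\theta$ and $|c_j|\leq R^{Q-j}$. If $|\theta|\leq1$, it follows that $\nu(R^{-Q})\leq R^{-Q}$, and (iii) follows by iteration. Finally $\nu(\rho)\geq|\theta|\rho$, which gives (iv).
\end{proof}

\subsection{An energy inequality}\label{ssE}
The next estimate expresses the positivity of the Laplacian on the tree of discs in $\Kb$. The device of truncating the logarithmic kernel at a small radius is taken from \cite{FRL}.

\begin{prop}\label{propEnergy}
Let $z_1,\dots,z_N\in\Kb$ be distinct, and let $l\geq1$. Then
$$
\sum_{i\neq j}\ln|z_i-z_j|\leq 2N\sum_{i=1}^NG(z_i)+N^2Q^{-l}\ln R-N\ln\rho_l ,
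$$
and the right hand side is non-negative.
\end{prop}
\begin{proof}
For finitely supported real measures $\alpha,\beta$ on $\Kb$ put
$$
\langle\alpha,\beta\rangle=\sum_{x,y}\alpha(x)\beta(y)\ln\max(|x-y|,\rho_l).
$$
We have $\ln\max(t,\rho_l)=\ln\rho_l+\int_{\rho_l}^\infty \mathbf 1_{t>s}\,ds/s$, and for each $s>0$ the closed discs $B$ of radius $s$ partition $\Kb$. So, if $\alpha$ has total mass zero, then
$$
\langle\alpha,\alpha\rangle=-\int_{\rho_l}^\infty\sum_B\alpha(B)^2\,\frac{ds}{s}\leq0 .
$$
Let $\alpha_1$ and $\alpha_2$ be the uniform probability measures on $\{z_1,\dots,z_N\}$ and on $Z_l$, and put $t_0=Q^{-l}\ln R$. As $G$ vanishes on $Z_l$, Lemma \ref{lemDiscs} gives
$$
\langle\alpha_2,\alpha_2\rangle=t_0,\qquad \langle\alpha_1,\alpha_2\rangle\leq t_0+\frac1N\sum_iG(z_i).
$$
Taking $\alpha=\alpha_1-\alpha_2$, we obtain
$$
\sum_{i\neq j}\ln|z_i-z_j|+N\ln\rho_l\leq N^2\langle\alpha_1,\alpha_1\rangle\leq 2N\sum_iG(z_i)+N^2t_0.
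$$
The last assertion holds because $\rho_l\leq1$.
\end{proof}

\subsection{Counting theorems}
We now let the place vary, and write $\rho_{v,k}$ for the radius $\rho_k$ at $v$. Let $L\subset\Kb$ be any extension of $K$ of finite separable degree $D$. Put
$$
E(N)=\begin{cases}2Q\ln(2N)&\text{if $\psi$ has generic characteristic},\\ Q&\text{if $\psi$ has finite characteristic}.\end{cases}
$$

\begin{prop}\label{propCluster}
Let $w$ be a bad place, let $k\geq2$, and put $\gamma=-\ln\rho_{w,k}>0$. Let $\eta>0$ satisfy
$$
2\eta\leq Q^{-k}\ln R_w\quad\text{and}\quad 8D\eta\leq\gamma .
$$
Let $X\subset L$ be a non-empty finite set on which $\hh_\psi\leq\eta$. Then there is an integer $N\geq |X|/(2Q^k)$ such that either $N=1$ or
$$
N\leq 4D\,E(N)\,H(\psi)/\gamma .
$$
\end{prop}
\begin{proof}
All terms in \eqref{eqLocal} are non-negative, so $\sum_\sigma\sum_{x\in X}G_w(\sigma x)\leq D|X|\eta$. Choose $\sigma_0\in\Sigma_L$ with $\sum_{x\in X}G_w(\sigma_0x)\leq|X|\eta$. At least half of the points of $X$ satisfy $G_w(\sigma_0x)\leq2\eta\leq Q^{-k}\ln R_w$. By Lemma \ref{lemDiscs}, there is a subset $Y\subset X$ with $N\geq|X|/(2Q^k)$ elements such that $\sigma_0Y$ lies in a single disc of radius $\rho_{w,k}$.

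By \eqref{eqPF},
$$
0=\sum_v\sum_{\sigma\in\Sigma_L}\ \sum_{\substack{y,y'\in Y\\ y\neq y'}}\ln|\sigma y-\sigma y'|_v .
$$
The pair $(w,\sigma_0)$ contributes at most $-N(N-1)\gamma$. To every other pair $(v,\sigma)$ we apply Proposition \ref{propEnergy}. The bound furnished by that proposition for $(w,\sigma_0)$ is non-negative, so we may add it as well. Dividing by $ND$, we find for each $l\geq1$ that
$$
\frac{(N-1)\gamma}{D}\leq 2N\eta+NQ^{-l}H(\psi)-\sum_v\ln\rho_{v,l}.
$$

In generic characteristic let $l$ be the least positive integer with $Q^l\geq N$, so that $l\leq 2\ln(2N)$. By Lemma \ref{lemRadii}(i), the last two terms add up to at most $QlH(\psi)$. In finite characteristic $|\theta|_v\leq1$ for all $v$, and we use Lemma \ref{lemRadii}(iii) and let $l\to\infty$. In both cases
$$
\frac{(N-1)\gamma}{D}\leq\frac{N\gamma}{4D}+E(N)H(\psi).
$$
If $N\geq2$, the left hand side is at least $N\gamma/(2D)$, and the claim follows.
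\end{proof}

We shall use the elementary implication, valid for $N,M\geq1$,
\begin{equation}\label{eqElem}
N\leq M\ln(2N)\quad\Longrightarrow\quad N\leq 2M\ln(2M).
\end{equation}
Indeed, $\ln(2N)\leq\sqrt{2N}$ first gives $N\leq2M^2$.

\begin{thm}\label{thmCount1}
Assume that $H(\psi)>0$ and that $\psi$ has at most $s$ bad places. There is $C_1\geq 1$, depending only on $Q$ and $s$, such that the number of $x\in L$ with
$$
\hh_\psi(x)\leq\frac{H(\psi)}{2sQ^2D}
$$
is at most $C_1D\ln(2D)$. In finite characteristic it is also at most $C_1D$.
\end{thm}
\begin{proof}
Choose $w$ with $\ln R_w\geq H(\psi)/s$, and take $k=2$ and $\eta=H(\psi)/(2sQ^2D)$. By Lemma \ref{lemRadii}(ii) we have $\gamma\geq H(\psi)/s$. Since $Q^2\geq4$, both conditions on $\eta$ in Proposition \ref{propCluster} hold. So any non-empty finite set $X$ of points as in the statement has $|X|\leq2Q^2N$ for some $N\leq4sDE(N)$. This gives the result in finite characteristic. In generic characteristic we conclude by \eqref{eqElem}.
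\end{proof}

\begin{cor}\label{corPoly}
Under the assumptions of Theorem \ref{thmCount1} there are $c_1,c_2>0$, depending only on $q$, $r$ and $s$, such that every non-torsion $x\in\Kb$ with $[K(x):K]_s=d$ satisfies
$$
\hh_\psi(x)\geq\frac{c_1H(\psi)}{d^{r+1}(\ln 2d)^r}\geq\frac{c_2H(\psi)}{d^{r+2}}.
$$
\end{cor}
\begin{proof}
Let $L=\Kp(x)$, and let $n$ be the least integer with $q^n>C_1d\ln(2d)$. The $q^n$ points $\psi_a(x)\in L$ with $\deg a<n$ are distinct, and have height at most $q^{r(n-1)}\hh_\psi(x)$. By Theorem \ref{thmCount1} this last number exceeds $H(\psi)/(2sQ^2d)$. Now use $q^{n-1}\leq C_1d\ln(2d)$.
\end{proof}

In generic characteristic the radii at a pole of $\theta$ tend to zero. This allows us to count points of larger height.

\begin{thm}\label{thmCount2}
Let $\phi$ be a monic Drinfeld module of generic characteristic over $K$. If $D$ is large enough in terms of $\phi$ and $K$, then the number of $x\in L$ with
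$$
\hh_\phi(x)\leq\frac{\ln D}{32D\ln Q}
$$
is at most $D^2$.
\end{thm}
\begin{proof}
Choose a place $w$ with $|\theta|_w>1$. It is bad, and $\ln|\theta|_w\geq1$ because $\theta\in K$. Put
$$
k=\Big\lfloor\frac{\ln D}{2\ln Q}\Big\rfloor,\qquad\eta=\frac{\ln D}{32D\ln Q}.
$$
Then $Q^k\leq\sqrt D$. For large $D$ we have $k\geq2$ and $2\eta\leq Q^{-k}\ln R_w$, and Lemma \ref{lemRadii}(iv) gives
$$
\gamma\geq k-\ln R_w\geq\frac{\ln D}{4\ln Q}=8D\eta\geq1 .
$$
By Proposition \ref{propCluster}, any non-empty finite set $X$ of points as in the statement has $|X|\leq2\sqrt D\,N$, where $N=1$ or $N\leq8QH(\phi)D\ln(2N)$. By \eqref{eqElem} we get $|X|=O(D^{3/2}\ln D)$, which is at most $D^2$ for large $D$.
\end{proof}

\section{Normal extensions}\label{secNormal}

\begin{notn}\label{notn}
In this section $\phi$ is a monic Drinfeld module of rank $r$ over $K$, and $\hh=\hh_\phi$. We write $U\gg V$, or $V\ll U$, if $U\geq cV$ for some $c>0$ depending only on $\phi$ and $K$. Let $L/K$ be a finite normal extension. Put
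$$
D=[L:K]_s,\qquad I=[L:K]_i,\qquad\Gamma=\Aut(L/K),
$$
so that $|\Gamma|=D$. Let $\cT$ be the torsion submodule of $L$. It is finite by the Northcott property, and it is stable under $\Aut(\Kb/K)$. For $x\in L$, let $m(x)$ be the size of the $\Gamma$-orbit of the class of $x$ in $L/\cT$.
\end{notn}

\subsection{Points of minimal height}
The field $L$ is infinite, so it contains non-torsion points. By the Northcott property, $\hh$ attains a minimum $\mu>0$ on them.

\begin{lem}\label{lemDigits}
Let $x\in L$ have height $\mu$. For every $n\geq1$ there are at least $|\cT|\,m(x)^n$ points of $L$ of height at most $Q^{2n}\mu$.
\end{lem}
\begin{proof}
The $A$-module $\Lambda=L/\cT$ is torsion-free, and $\hh$ descends to it. Let $x_1,\dots,x_m\in\Lambda$ be the orbit of $x$, where $m=m(x)$. These elements are distinct modulo $T^2\Lambda$. Indeed, if $x_i-x_j=T^2y$ with $i\neq j$, then $y\neq0$ and
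$$
Q^2\mu\leq Q^2\hh(y)=\hh(x_i-x_j)\leq2\mu,
$$
which is impossible since $Q\geq2$. By induction on $n$, the $m^n$ elements
$$
x_{i_0}+T^2x_{i_1}+\cdots+T^{2(n-1)}x_{i_{n-1}}
$$
are therefore distinct. Each has height at most $(1+Q^2+\cdots+Q^{2(n-1)})\mu\leq Q^{2n}\mu$, and each has $|\cT|$ preimages in $L$.
\end{proof}

\subsection{Points with few conjugates modulo torsion}
We give two lower bounds for $\hh(x)$ in terms of $m(x)$. The first is useful when $\cT$ is small, and the second when $\cT$ is large.

\begin{prop}\label{propIsog}
Let $x\in L$ be non-torsion, and put $m=m(x)$. Then
$$
\hh(x)\gg\frac{1}{I\,|\cT|\,m^{r+2}}.
$$
In generic characteristic the factor $I$ can be omitted.
\end{prop}
\begin{proof}
Let $\lambda$ and $\psi$ be as in Lemma \ref{lemIsog}, and put $y=\lambda(x)\in L$. The map $\lambda$ commutes with $\Gamma$ and factors through $L/\cT$, so $[K(y):K]_s\leq m$. We have $\hh_\psi(y)=|\cT|\hh(x)>0$, and the number of bad places of $\psi$ is at most that of $\phi$.

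In generic characteristic $H(\psi)\geq h(\theta)/Q\geq1/Q$ by \eqref{eqCoeff} and \eqref{eqLiouville}. Corollary \ref{corPoly} then gives $\hh_\psi(y)\gg m^{-r-2}$.

Suppose the characteristic is finite. If $H(\psi)>0$, then some coefficient of $\psi_T$ has positive height. It lies in $L\cap\Kp$, which has degree at most $I$ over $K$. So $H(\psi)\geq1/(QI)$ by \eqref{eqCoeff} and \eqref{eqLiouville}, and Corollary \ref{corPoly} gives $\hh_\psi(y)\gg I^{-1}m^{-r-2}$. If $H(\psi)=0$, then $\hh_\psi=h$, and $\hh_\psi(y)\geq1/(Im)$ by \eqref{eqLiouville}.
\end{proof}

The proof of the second bound is a quantitative form of Sah's lemma, which says that a central element acts trivially on cohomology.

\begin{prop}\label{propHom}
Assume $\phi$ has generic characteristic. Let $x\in L$ be non-torsion, and put $m=m(x)$ and $e=[L:K(\cT)]_s$. Then
$$
\hh(x)\gg(me)^{-r-2}\,(m+\ln|\cT|)^{-2r}.
$$
\end{prop}
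\begin{proof}
Let $\fn$ generate the annihilator of $\cT$. Then $|\fn|\leq|\cT|$, so $\fn$ has at most $2\ln|\cT|$ monic irreducible factors. Let $\fc$ be as in Corollary \ref{corHom}. The number of monic irreducible polynomials of degree $u$ which are congruent to $1$ modulo $\fc$ is asymptotic to $q^u/(u\,|(A/\fc)^\times|)$; see \cite[Thm. 4.8]{Rosen}. In particular it is at least $q^{u/2}$ for large $u$. Hence there are $m+1$ distinct elements $b\in A$, coprime to $\fn$ and congruent to $1$ modulo $\fc$, with
$$
|b|\ll(m+\ln|\cT|)^2.
$$
For each of them choose $\sigma_b\in\Gamma$ acting on $\cT$ as $\phi_b$.

Let $\Gamma_0$ be the stabilizer of the class of $x$ in $L/\cT$. It has index $m$ in $\Gamma$, so there are $b\neq b'$ among our elements such that $\sigma=\sigma_{b'}^{-1}\sigma_b$ lies in $\Gamma_0$. We have
\begin{equation}\label{eqSigma}
\phi_{b'}(\sigma t)=\phi_b(t)\qquad(t\in\cT).
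\end{equation}
Put
$$
z=\phi_{b'}(\sigma x)-\phi_b(x).
$$
Since $\sigma\in\Gamma_0$, the point $z$ is congruent to $\phi_{b'-b}(x)$ modulo $\cT$. So $z$ is not torsion.

We next bound the degree of $z$. The maps $\phi_b$ and $\phi_{b'}$ commute with $\Gamma$, so all conjugates of $\sigma$ in $\Gamma$ act in the same way on $\cT$. The kernel of the action of $\Gamma$ on $\cT$ has order $e$. Thus $\sigma$ has at most $e$ conjugates, and its centralizer $\Gamma_1$ has index at most $e$. Let $\tau\in\Gamma_0\cap\Gamma_1$, and write $\tau x=x+t$ with $t\in\cT$. By \eqref{eqSigma},
$$
\tau z=\phi_{b'}(\sigma x+\sigma t)-\phi_b(x+t)=z.
$$
Therefore $[K(z):K]_s\leq me$. By Corollary \ref{corPoly},
$$
(me)^{-r-2}\ll\hh(z)\leq(|b|^r+|b'|^r)\,\hh(x)\ll(m+\ln|\cT|)^{2r}\,\hh(x),
$$
as required.
\end{proof}

\subsection{Proofs of main results}
We first reduce to the case of a monic module. Choose $\xi\in\Kb$ with $\xi^{Q-1}=g_r$. Then $\xi\phi_T(X/\xi)$ defines a monic Drinfeld module over $K_1=K(\xi)$, and $x\mapsto\xi x$ is an isomorphism onto it which preserves canonical heights. If $L/K$ is normal, then so is $LK_1/K_1$, and its degree and separable degree do not exceed those of $L/K$. Passing from $K$ to $K_1$ multiplies all heights by a constant, and $\ln(2D)/D$ is non-increasing on the positive integers. So we may assume that $\phi$ is monic, and use Notation \ref{notn}.

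It suffices to bound $\mu$ from below. Fix $x\in L$ with $\hh(x)=\mu$, and put $m=m(x)$.

\begin{proof}[Proof of Theorem \ref{thmMain2}]
By Corollary \ref{corPoly} we have $\mu\gg D^{-r-2}$, so we may assume that $D$ is large. Put
$$
\delta=\frac{1}{4(r+2)},\qquad n=16(r+2)^2 .
$$
If $Q^{2n}\mu>\ln D/(32D\ln Q)$, we are done. Otherwise Lemma \ref{lemDigits} and Theorem \ref{thmCount2} give $|\cT|\,m^n\leq D^2$. Hence
$$
|\cT|\leq D^2\quad\text{and}\quad m^{r+2}\leq D^{\delta/2}.
$$

Suppose first that $|\cT|\leq D^{1-\delta}$. Then Proposition \ref{propIsog} gives $\mu\gg D^{-1+\delta/2}$.

Suppose next that $|\cT|>D^{1-\delta}$. Let $e=[L:K(\cT)]_s$, so that $K(\cT)$ has separable degree $D/e$ over $K$. Theorem \ref{thmCount1}, applied to this field, gives $|\cT|\ll(D/e)\ln D$. Thus $e\ll D^\delta\ln D$. By Proposition \ref{propHom},
$$
\mu^{-1}\ll m^{3r+2}\,e^{r+2}(\ln D)^{2r}\ll D^{3\delta/2+1/4}(\ln D)^{3r+2}\ll D^{1/2},
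$$
because $\delta\leq1/12$.

In both cases $\mu\gg\ln(2D)/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain1}]
In generic characteristic this follows from Theorem \ref{thmMain2}. Assume the characteristic is finite. If $H(\phi)=0$, then $\hh=h$ and the result is \eqref{eqLiouville}.

Assume $H(\phi)>0$. Let $s$ be the number of bad places, and put $n=r+2$. If $Q^{2n}\mu>H(\phi)/(2sQ^2D)$, then $\mu\gg1/D$ and we are done. Otherwise Lemma \ref{lemDigits} and Theorem \ref{thmCount1} give $|\cT|\,m^{r+2}\leq C_1D$. By Proposition \ref{propIsog},
$$
\mu\gg\frac{1}{ID}=\frac{1}{[L:K]},
$$
which completes the proof.
\end{proof}

\end{document}
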